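\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Symplectic Cones of Bott Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\conv}{Conv}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We study which cohomology classes on the toric threefold $\PP(\OO\oplus\OO(a,b))\to\PP^1\times\PP^1$, $a,b>0$, contain a symplectic form deformation equivalent to a K\"ahler form. We show that this symplectic cone contains the convex hull of the K\"ahler cones of all such splittings of the underlying sphere bundle. For $(a,b)=(1,3)$, the first case with two splittings, we determine the cone completely. It has four facets, and an explicit triangular subcone consists of classes whose forms are not K\"ahler for any complex structure.
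\end{abstract}

\section*{Introduction}
The symplectic cone problem asks which cohomology classes are represented by the forms in a given deformation class. For four-manifolds with $b^+=1$ it was solved by Li and Liu in \cite{LL}, using the inflation method of Lalonde and McDuff \cite{LM}; the answer is a convex cone. Much less is known in dimension six. Gromov--Witten invariants bound the cone from outside, and K\"ahler geometry bounds it from inside. The inner bound can fail to be sharp: Lindsay and Panov showed in \cite{LP} that some of the forms constructed by Tolman \cite{To} on a $\PP^1$-bundle over $\PP^2$ are not K\"ahler. For Bott manifolds, the iterated toric $\PP^1$-bundles, Choi, Hwang and Jang have completed the smooth classification in \cite{CHJ}, and Pabiniak and Tolman have compared the toric symplectic forms on some of them in \cite{PT}. These results say nothing about classes which lie outside all K\"ahler cones.

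We consider the Bott threefolds $\PP(\OO\oplus\OO(a,b))$ over $\PP^1\times\PP^1$ with $a,b>0$. The same smooth sphere bundle may split in several ways, and each splitting has its own K\"ahler cone. We show that the convex hull of these cones consists of symplectic classes. To do so, we write the twisting class as a sum of two classes with disjoint supports and let the summands act on the fiber through two circle actions which do not commute. For $ab\leq3$ the resulting bound is sharp. In particular, in the coordinates of section \ref{prelim}, the symplectic cone of $\PP(\OO\oplus\OO(1,3))$ is
\[
\lambda>0,\qquad A>\lambda,\qquad B>\lambda,\qquad A+B>4\lambda,
\]
and its K\"ahler classes are exactly those with $\max(A,B)>3\lambda$. We know of no earlier toric threefold whose symplectic cone has been determined and is larger than its set of K\"ahler classes. For $ab\geq4$ we prove only the inner bound, and we do not determine the cone.

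In section \ref{prelim}, we fix notation and recall some facts on sphere bundles. Section \ref{pairs} builds a sphere bundle from a pair of circle actions. In section \ref{forms}, we construct the symplectic forms. In section \ref{walls}, we calculate the Gromov--Witten invariants which bound the cone. Finally, in section \ref{kahler}, we decide which of the classes are K\"ahler.

\section{Sphere Bundles, Standard Forms, and Coupling}\label{prelim}
Our reference for symplectic fibrations and coupling forms is \cite{GLS}. We usually omit pullbacks from the notation.

Let $S=\PP^1\times\PP^1$, and let $x_1,x_2$ be the positive generators of $H^2(S,\Z)$. We write $(a,b)$ for $ax_1+bx_2$. Fix $\gamma=(a,b)$ with $a,b>0$ and let
\[
\pi:X=X_\gamma=\PP(\OO\oplus\OO(\gamma))\to S.
\]
Let $y$ be the Euler class of the vertical tangent bundle. It has degree $2$ on the fibers, and
\[
y^2=\gamma^2,\qquad c_1(X)=2x_1+2x_2+y.
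\]
The two toric sections $\Sigma_\pm$ have classes $(y\pm\gamma)/2$ and normal bundles $\OO(\pm\gamma)$. We write $(A,B,\lambda)$ for the class $Ax_1+Bx_2+\lambda y$. The K\"ahler cone of $X_\gamma$ is then
\[
\mathcal K_\gamma=\{(A,B,\lambda)\mid \lambda>0,\ A>a\lambda,\ B>b\lambda\}.
\]
For $\xi\in H^2(S,\R)$, the fiber integral of $(\xi+y)^2$ is $4\xi$. Thus $y$ is the only class of fiber degree $2$ whose square has fiber integral zero.

The structure group of an oriented $S^2$-bundle reduces to $SO(3)$ by \cite{Sm}, and such bundles over $S$ are classified by $w_2$ and $p_1$ by \cite{DW}. For $X_\gamma$ these invariants are $\gamma\bmod 2$ and $\gamma^2$. We set
\[
\Gamma=\{(a',b')\in\Z_{>0}^2\mid a'b'=ab,\ (a',b')\equiv(a,b)\bmod 2\}.
\]
For each $\gamma'\in\Gamma$ we identify $X_{\gamma'}$ with $X$ by an isomorphism of oriented smooth bundles over $S$. Any such isomorphism preserves $x_1$, $x_2$ and $y$.

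Call a closed two-form on $X$ \emph{fibered} if it is a positive area form on every fiber. The following lemma is due to Thurston \cite{Th}.

\begin{lemma}\label{thurston}
Let $\tau_0,\tau_1$ be fibered forms and let $\eta_0,\eta_1$ be K\"ahler forms on $S$. For all large $K$, the segment joining $\tau_0+K\eta_0$ to $\tau_1+K\eta_1$ consists of symplectic forms. The lower bound for $K$ can be chosen uniformly for $\tau_0,\tau_1$ in a $C^0$-compact set of fibered forms.
\end{lemma}
\begin{proof}
We have $(\tau+K\eta)^3=3K^2\tau\wedge\eta^2+O(K)$, and $\tau\wedge\eta^2>0$ along the segment.
\end{proof}

The forms $\tau+K\eta$ with $K$ large therefore all lie in a single path component of the space of symplectic forms on $X$.

\begin{defn}
A symplectic form on $X$ is \emph{standard} if it lies in this component. The \emph{symplectic cone} $\mathcal C(X)\subset H^2(X,\R)$ is the set of classes of standard forms.
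\end{defn}

A K\"ahler form on $X_{\gamma'}$ is fibered and remains K\"ahler when we add $K\eta$ with $K\geq0$. It is thus standard, and $\mathcal K_{\gamma'}\subset\mathcal C(X)$ for every $\gamma'\in\Gamma$.

Now let $(F,\sigma)$ be a two-sphere of area $2$. We use cylindrical coordinates $h\in[-1,1]$, $\theta\in\R/\Z$, with $\sigma=d\theta\wedge dh$.

\begin{defn}
A \emph{height function} on $F$ is a function $h\circ\psi$, where $\psi$ is a symplectomorphism of $F$.
\end{defn}

A height function $f$ has mean zero and generates an action of $\R/\Z$. Since the symplectomorphism group of $F$ is connected, any two of these actions are conjugate by an isotopy. Let $P\to S$ be a principal $\R/\Z$-bundle with connection form $\vartheta$; we call $w=[d\vartheta]$ the class of $P$. The form $\sigma+d(f\vartheta)$ on $P\times F$ descends to the associated bundle $P\times_fF$, and this bundle is isomorphic to $\PP(\OO\oplus\OO(w))$.

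We will check nondegeneracy with the following criterion. We write $d_S$ and $d_F$ for the exterior derivatives along the two factors of a product.

\begin{lemma}\label{cube}
Let $V\subset S$ be open and let $\mu$ be a one-form on $V\times F$ which vanishes on $TF$. Suppose that $d_F\mu$ is decomposable at every point. Then
\[
(\sigma+d\mu)^3=3\sigma\wedge(d_S\mu)^2.
\]
\end{lemma}
\begin{proof}
A nonzero term in the expansion must have degree two along $F$. The only other such term is a multiple of $(d_F\mu)^2\wedge d_S\mu$, which vanishes.
\end{proof}

\begin{ex}
Our running example will be $\gamma=(1,3)$. Here $\Gamma=\{(1,3),(3,1)\}$. In the plane $\lambda=1$, the two K\"ahler cones are the quadrants with corners $(1,3)$ and $(3,1)$. Their union is not convex.
\end{ex}

\section{Pairs of Circle Actions}\label{pairs}
We need a pair of height functions satisfying a pointwise inequality. Area-preserving maps are conveniently built from nested curves, as in \cite[section 3.1]{Sc}.

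\begin{lemma}\label{heights}
Let $G,\delta\in\R$ with $G>\max(1,|\delta|)$. Then there are height functions $f,g$ such that
\[
|f+\delta|<g+G\qquad\text{on }F.
\]
\end{lemma}
\begin{proof}
If $\delta\geq1$ take $f=g=h$, and if $\delta\leq-1$ take $-f=g=h$. Suppose that $|\delta|<1$. We set $f=h$, $c=-\delta$, and $\epsilon=G-1$.

The complement of a meridian in $F$ is the rectangle $R=(-1,1)\times(0,1)$. For $e>0$ and $0<s\leq1$, let
\[
\phi_s(h,\theta)=\bigl(c+s(h-c),\ \tfrac12+s^e(\theta-\tfrac12)\bigr).
\]
The vector field generating these maps is transverse to the sides of $R$ and points outward. By shrinking $R$ slightly and rounding its corners, we obtain a smooth closed disc $D\subset R$ whose boundary is still transverse to this field, and whose area $|D|$ is as close to $2$ as we wish. The discs $D_s=\phi_s(D)$ are nested and have areas $s^{1+e}|D|$. We choose $e$ and $D$ so that
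\[
|D_s|>2s-\epsilon\qquad\text{for all }0<s\leq1.
\]

Fix $0<s_0<\min(1,\epsilon/2)$. The curves $\partial D_s$, $s_0\leq s\leq 1$, foliate an annulus. Action-angle coordinates near this annulus, together with Moser's theorem on the two complementary discs, give a symplectomorphism $\psi$ of $F$ with
\[
\psi(D_s)=\{h\leq|D_s|-1\}\qquad\text{for }s_0\leq s\leq1.
\]
Set $g=h\circ\psi$, and note that $|h-c|<2s$ on $D_s$. On $D_{s_0}$ we have $|h-c|<\epsilon\leq g+G$. On $\partial D_s$ with $s\geq s_0$ we have $|h-c|<|D_s|+\epsilon=g+G$. Outside $D$ we have $|h-c|<2<|D|+\epsilon\leq g+G$.
\end{proof}

For the rest of this section and in the next, fix distinct $\gamma_1,\gamma_2\in\Gamma$ and set
\[
u=\tfrac12(\gamma_1+\gamma_2),\qquad v=\tfrac12(\gamma_1-\gamma_2).
\]
Both classes are integral, $u$ is very ample, and $u\cdot v=0$. Choose K\"ahler forms $\zeta_i$ in the classes $\gamma_i$, and let $\eta=(\zeta_1+\zeta_2)/2$. Choose a smooth connected curve $C\subset S$ of class $u$.

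Let $P_v$ be the circle bundle of class $v$. Since $u\cdot v=0$, it is trivial over a tubular neighborhood of $C$. Fix a trivialization there and a connection $\vartheta_v$ which is the trivial connection near $C$. Its curvature $\kappa_v=d\vartheta_v$ vanishes near $C$.

\begin{lemma}\label{moser}
There are a neighborhood $U$ of $C$ and a smooth family of one-forms $\beta_s$ on $S$, $-1\leq s\leq1$, such that $\beta_0=0$, each $\beta_s$ vanishes on $U$, and each
\[
\widetilde\eta_s=\eta+s\kappa_v+d\beta_s
\]
is symplectic and induces the complex orientation.
\end{lemma}
\begin{proof}
Write $(\zeta_1-\zeta_2)/2=\kappa_v+d\nu$. The forms $\eta_s=\eta+s(\kappa_v+d\nu)$ are K\"ahler for $|s|\leq1$. By prescribing normal derivatives along $C$, we find a smooth family of functions $H_s$ such that $\nu+dH_s$ vanishes on the $\eta_s$-orthogonal complement of $TC$. The vector field $Y_s$ defined by
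\[
\iota_{Y_s}\eta_s=-\nu-dH_s
\]
is then tangent to $C$. Its flow $\psi_s$, with $\psi_0=\mathrm{id}$, preserves $C$ and satisfies
\[
\frac{d}{ds}\psi_s^*\eta_s=\psi_s^*\kappa_v=\kappa_v+d\int_0^s\psi_t^*(\iota_{Y_t}\kappa_v)\,dt.
\]
Therefore $\psi_s^*\eta_s=\widetilde\eta_s$ if we set
\[
\beta_s=\int_0^s\!\!\int_0^r\psi_t^*(\iota_{Y_t}\kappa_v)\,dt\,dr.
\]
It remains to take $U$ so small that $\kappa_v$ vanishes on every $\psi_t(U)$.
\end{proof}

We shrink $U$ so that $\vartheta_v$ is trivial over it. Next, we concentrate the class $u$ in $U$. Choose a Hermitian metric on $\OO(C)$ with Chern form $\eta$, and let $\varphi=-\log\|s_C\|^2$, where $s_C$ is the section defining $C$. On $S\setminus C$ set
\[
\alpha=\frac{i}{4\pi}(\bar\partial-\partial)\varphi.
\]
Then $d\alpha=\eta$, and $d\varphi\wedge\alpha$ is a semipositive $(1,1)$-form. The circle bundle $P_u$ of class $u$ has a connection with curvature $\eta$, and a trivialization over $S\setminus C$ in which this connection is given by $\alpha$.

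Let $\chi:S\to[0,1]$ be a smooth nondecreasing function of $\varphi$ which equals $1$ near $C$ and has support in $U$. Then $\chi\alpha$ also defines a connection on $P_u$. Its curvature $\kappa_u=d(\chi\alpha)$ is supported in $U$.

\begin{defn}
Let $f,g$ be height functions. The bundle $E(f,g)\to S$ is obtained by gluing $P_v\times_fF$ over $S\setminus C$ to $P_u\times_gF$ over $U$. Here both bundles are identified with $(U\setminus C)\times F$ over the overlap by means of the chosen trivializations.
\end{defn}

Note that $f$ is a well-defined function on the part of $E(f,g)$ over $S\setminus C$, and $g$ is well defined on the part over $U$. The expression
\[
\Omega_0=\sigma+d(f\vartheta_v+g\chi\alpha)
\]
defines a closed form on all of $E(f,g)$. Indeed, it is the coupling form of $P_u$ over $U$, and it is the coupling form of $P_v$ outside the support of $\chi$.

\begin{prop}\label{bundle}
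The oriented bundle $E(f,g)$ is isomorphic to $X$, and $[\Omega_0]=y$.
\end{prop}
\begin{proof}
An isotopy conjugating $f$ to $g$ gives a bundle over $S\times[0,1]$, so $E(f,g)\cong E(g,g)$. The latter bundle is associated to a circle bundle with curvature $\kappa_u+\kappa_v$, hence of class $\gamma_1$. Thus $E(f,g)\cong X_{\gamma_1}\cong X$.

The form $\Omega_0$ has fiber degree $2$. The fiber integral of $\Omega_0^2$ is
\[
2\kappa_v\int_Ff\sigma+2\kappa_u\int_Fg\sigma=0.
\]
As noted in section \ref{prelim}, these two properties characterize $y$.
\end{proof}

\begin{ex}
For $\gamma_1=(1,3)$ and $\gamma_2=(3,1)$ we have $u=(2,2)$ and $v=(-1,1)$. The curve $C$ is an anticanonical elliptic curve in $S$.
\end{ex}

\section{Symplectic Forms between Two K\"ahler Cones}\label{forms}
We now make the coupling form nondegenerate. The construction can be viewed as an inflation along $C$ in the sense of \cite{LM}, by an amount which depends on the point of the fiber.

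\begin{prop}\label{chord}
Let $t_1,t_2>0$ with $t_1+t_2>1$. Then $t_1\gamma_1+t_2\gamma_2+y\in\mathcal C(X)$.
\end{prop}
\begin{proof}
Set $G=t_1+t_2$ and $\delta=t_1-t_2$, so that $t_1\gamma_1+t_2\gamma_2=Gu+\delta v$ and $G>\max(1,|\delta|)$. Choose $f,g$ as in lemma \ref{heights}. For a small $\epsilon>0$, the function
\[
k=\sqrt{(f+\delta)^2+\epsilon^2}
\]
satisfies $|f+\delta|<k<g+G$ on $F$. Set $s=(f+\delta)/k\in(-1,1)$. Both $k$ and $s$ are functions of $f$, so they are defined on the part of $E(f,g)$ over $S\setminus C$. The one-form $k\bigl((1-\chi)\alpha+\beta_s\bigr)$ vanishes over a neighborhood of $C$ and thus extends to $E(f,g)$. We define
\begin{equation}\label{omega}
\Omega=\Omega_0+G\kappa_u+\delta\kappa_v+d\Bigl(k\bigl((1-\chi)\alpha+\beta_s\bigr)\Bigr).
\end{equation}
This form is closed, restricts to $\sigma$ on the fibers, and has class $Gu+\delta v+y$ by proposition \ref{bundle}. We check that it is nondegenerate over three regions which cover $S$.

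First consider the complement of the support of $\chi$. Take a local trivialization of $P_v$, in which $\vartheta_v$ is given by a one-form $\alpha_v$. Then $\Omega=\sigma+d\mu$ with
\[
\mu=(f+\delta)\alpha_v+k(\alpha+\beta_s).
\]
This depends on the point of $F$ only through $f$, so $d_F\mu$ is divisible by $df$ and lemma \ref{cube} applies. We have
\[
d_S\mu=(f+\delta)\kappa_v+k(\eta+d\beta_s)=k\,\widetilde\eta_s,
\]
which is nondegenerate by lemma \ref{moser}.

Next consider $U\setminus C$. Here $\vartheta_v$ is trivial and $\beta_s=0$, so $\Omega=\sigma+d(\rho\alpha)$ with
\[
\rho=\chi\,(g+G)+(1-\chi)\,k>0.
\]
The form $d_F(\rho\alpha)=d_F\rho\wedge\alpha$ is decomposable, even though $f$ and $g$ need not commute. Furthermore,
\[
d_S(\rho\alpha)=\rho\,\eta+(g+G-k)\,d\chi\wedge\alpha.
\]
This is the sum of a positive and a semipositive $(1,1)$-form, so it is nondegenerate.

Finally, near a point of $C$ we have $\chi=1$. In a local trivialization of $P_u$ we get $\Omega=\sigma+d\bigl((g+G)\alpha_u\bigr)$ with $d\alpha_u=\eta$. Since $g+G>0$, lemma \ref{cube} again shows that $\Omega$ is nondegenerate.

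It remains to show that $\Omega$ is standard. For $K\geq0$, let $\Omega_K$ be the form \eqref{omega} with $G$, $k$, $s$ replaced by $G+K$, $k+K$, $(f+\delta)/(k+K)$. The inequalities used above still hold, so these forms make up a path of symplectic forms starting at $\Omega$. Since $\kappa_u+d((1-\chi)\alpha)=\eta$, the fibered form $\Omega_K-K\eta$ depends on $K$ only through the term
\[
d\bigl((k+K)\,\beta_{(f+\delta)/(k+K)}\bigr).
\]
As $\beta_0=0$, this term converges as $K\to\infty$. Hence $\Omega_K$ is standard for large $K$ by lemma \ref{thurston}.
\end{proof}

\begin{thm}\label{hull}
For all $a,b>0$, the symplectic cone $\mathcal C(X)$ contains the convex hull of the K\"ahler cones $\mathcal K_{\gamma'}$, $\gamma'\in\Gamma$.
\end{thm}
\begin{proof}
We may assume that $\lambda=1$. The corresponding slice of the convex hull is the open polygon $N=\conv(\Gamma)+\R_{>0}^2$. Every $p\in N$ can be written as $p=tp_0$ with $t>1$ and $p_0\in\partial N$. If $p_0$ lies in the interior of a bounded edge, then this edge joins two elements of $\Gamma$, and proposition \ref{chord} applies. Otherwise $p_0\in\gamma'+\R_{\geq0}^2$ for some $\gamma'\in\Gamma$, and then $p+y\in\mathcal K_{\gamma'}$.
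\end{proof}

\begin{ex}
For $\gamma=(1,3)$ we have
\[
N=\{(A,B)\mid A>1,\ B>1,\ A+B>4\}.
\]
The classes outside the two K\"ahler cones fill the triangle with vertices $(1,3)$, $(3,1)$, $(3,3)$, with its longest side removed.
\end{ex}

\section{Walls of the Symplectic Cone}\label{walls}
Gromov--Witten invariants are constant along paths of symplectic forms. A nonzero curve class with a nonzero invariant must therefore have positive area for every standard form. By \cite{LT}, we may calculate these invariants algebraically on any of the $X_{\gamma'}$. We will use the fact that the virtual class of a smooth moduli space is the Euler class of its obstruction bundle, see \cite{BF}.

Exactly one fiber of $\pi$ passes through each point of $X$, and it has trivial normal bundle. Thus $\lambda>0$ on $\mathcal C(X)$. The remaining walls come from curves in the negative section.

\begin{lemma}\label{gw}
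Let $\gamma=(1,b)$ and let $(A,B,\lambda)\in\mathcal C(X_\gamma)$. Then:
\begin{enumerate}
\item $A>\lambda$.
\item If $b\leq2$, then $B>b\lambda$.
\item If $b=3$, then $A+B>4\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\Sigma_-$ with $S$. Let $w=(p,q)$ be the curve class $(0,1)$, $(1,0)$, or $(1,1)$ on $\Sigma_-$ in the three respective cases. Since $y$ restricts to $-\gamma$ on $\Sigma_-$, the area of $w$ is
\[
q(A-\lambda)+p(B-b\lambda).
\]
It thus suffices to find a nonzero genus zero invariant in the class $w$.

We first claim that every stable map of class $w$ has its image in $\Sigma_-$. The divisor $\Sigma_+$ is nef and $\Sigma_+\cdot w=0$, so every component of the image has intersection number zero with $\Sigma_+$. Since the normal bundle of $\Sigma_+$ is ample, the image is disjoint from $\Sigma_+$. Now $X\setminus\Sigma_+$ is the total space of the negative bundle $\OO(-\gamma)$, whose compact curves all lie in the zero section. This proves the claim.

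The pullback of $\OO(-\gamma)$ under such a map has no sections. The moduli space is therefore that of stable maps to $S$, which for our three classes is the linear system $|w|$. The obstruction space at a curve $Z\in|w|$ is $H^1(Z,\OO_Z(-\gamma))$. The universal curve is a divisor of type $(w,1)$ in $S\times|w|$, and $\OO_S(-\gamma)=\OO(-1,-b)$ has no cohomology. The ideal sequence of the universal curve hence identifies the obstruction bundle with
\[
H^2(S,\OO(-\gamma-w))\otimes\OO_{|w|}(-1),
\]
which has rank $p(b+q-1)$.

Suppose that $w=(0,1)$, or that $w=(1,0)$ and $b=1$. Then the rank is zero and the curves sweep out $\Sigma_-$ once, so the one-point invariant with insertion $x_1x_2$ equals $1$. If $w=(1,0)$ and $b=2$, the obstruction bundle is $\OO(-1)$ on $\PP^1$. If $w=(1,1)$ and $b=3$, it is $\OO(-1)^{\oplus3}$ on $\PP^3$. In both of these cases the invariant equals $-1$.
\end{proof}

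\begin{thm}\label{main}
If $ab\leq3$, then $\mathcal C(X)$ equals the convex hull of the cones $\mathcal K_{\gamma'}$, $\gamma'\in\Gamma$. In particular,
\[
\mathcal C\bigl(X_{(1,3)}\bigr)=\{(A,B,\lambda)\mid\lambda>0,\ A>\lambda,\ B>\lambda,\ A+B>4\lambda\}.
\]
\end{thm}
\begin{proof}
One inclusion is theorem \ref{hull}. For the other, we may assume that $a=1$. If $b\leq2$, lemma \ref{gw} gives $\mathcal C(X)\subset\mathcal K_\gamma$. If $b=3$, it gives $A>\lambda$ and $A+B>4\lambda$. Applying it to $X_{(3,1)}$, with the factors of $S$ interchanged, gives $B>\lambda$.
\end{proof}

\begin{remark}
The restriction on $ab$ is needed for our argument. For $\gamma=(1,5)$, the convex hull has the facet $A+B=6\lambda$. The corresponding curves in $\Sigma_-$ have Chern number $-2$, so their invariants vanish for dimension reasons. We do not know whether standard forms exist beyond this facet.
\end{remark}

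\begin{ex}
For $\gamma=(1,3)$, the class $c_1(X)=(2,2,1)$ lies on the facet $A+B=4\lambda$. Thus $X$ carries standard forms with classes arbitrarily close to $c_1(X)$, but none of its standard forms is monotone.
\end{ex}

\section{K\"ahler Classes}\label{kahler}
It remains to show that the new classes on $X_{(1,3)}$ do not come from some other complex structure. We follow the method of \cite{LP}, which combines Mori theory with facts on rank two bundles. We need two results.

First, let $Z$ be a smooth projective threefold of Picard number three with $K_Z$ not nef. By Mori's classification \cite{Mo}, $Z$ has an extremal contraction of one of the following kinds:
\begin{enumerate}
\item[(i)] the contraction of a divisor to a point;
\item[(ii)] the blow-up of a smooth curve in a smooth threefold;
\item[(iii)] a conic bundle over a smooth surface of Picard number two.
\end{enumerate}
Second, let $\mathcal E$ be a rank two bundle on a smooth projective surface with $\Delta=c_1(\mathcal E)^2-4c_2(\mathcal E)>0$. By Bogomolov's theorem \cite{Bo}, there is an invertible subsheaf $M\subset\mathcal E$ such that $w=2c_1(M)-c_1(\mathcal E)$ satisfies $w^2\geq\Delta$ and $w\cdot H>0$ for every ample class $H$.

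\begin{thm}\label{nonkahler}
Let $\omega$ be a standard form on $X=X_{(1,3)}$ of class $(A,B,\lambda)$. If $\omega$ is K\"ahler for some complex structure on $X$, then $\max(A,B)>3\lambda$.
\end{thm}
\begin{proof}
Call the resulting K\"ahler threefold $Z$. It has the Chern classes of $X$, so $\chi(\OO_Z)=1$. Since $b_1=b_3=0$, we get $h^{2,0}=0$. Thus $Z$ is projective of Picard number three. The fiber class of $\pi$ has a nonzero Gromov--Witten invariant, so it is effective and $K_Z$ is not nef.

For $D\in H^2(X,\R)$, let $Q_D$ be the quadratic form $z\mapsto D\cdot z^2$. Using $y^2=6x_1x_2$, we find for $D=m(y-a'x_1-b'x_2)$ with $m\neq0$ that
\begin{equation}\label{q1}
Q_D(A,B,\lambda)=4m\bigl((A-a'\lambda)(B-b'\lambda)+(3-a'b')\lambda^2\bigr),
\end{equation}
while for $D=a'x_1+b'x_2$ we have
\begin{equation}\label{q2}
Q_D(A,B,\lambda)=4\lambda(b'A+a'B).
\end{equation}
In particular, $Q_D$ has rank at least two whenever $D\neq0$. This rules out case (i), in which the exceptional divisor would give a form of rank one.

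Consider case (ii), with exceptional divisor $D$ and exceptional fiber $\ell$. We regard $\ell$ as a linear form in $A,B,\lambda$ with integer coefficients. It satisfies $c_1\cdot\ell=1$ and $D\cdot\ell=-1$. It divides $Q_D$, since $Q_D$ vanishes on the classes pulled back under the contraction. If $D$ is as in \eqref{q2}, then either $\ell$ is a multiple of $\lambda$ and $D\cdot\ell=0$, or $\ell$ does not involve $\lambda$ and $c_1\cdot\ell$ is even. Both are impossible, so $D$ is as in \eqref{q1} with $a'b'=3$. After possibly interchanging $A$ and $B$, we have $\ell=n(A-a'\lambda)$ with $n\in\Z\setminus\{0\}$. The two conditions on $\ell$ read
\[
n(2-a')=1,\qquad 2mna'=1,
\]
and so $2m(2n-1)=1$. Now $2m$ is an integer, being the fiber degree of $D$. It follows that $n=1$, $m=1/2$, and $(a',b')=(1,3)$. The inequalities $\omega\cdot\ell>0$ and $Q_D(\omega)>0$ then give $B>3\lambda$.

Finally, consider case (iii), with conic bundle $Z\to S'$. The cubic form of $X$ is $12\lambda(AB+\lambda^2)$, and it vanishes on the plane pulled back from $S'$. This plane must then be $\lambda=0$. A general fiber has Chern number $2$, so its class is the fiber class of $\pi$, which is primitive. Since the contraction is extremal, the class of a singular fiber would be divisible by two. Hence all fibers are smooth. The integral class $(y+\gamma)/2$ has degree one on them, so $Z$ is the bundle of lines in a rank two bundle $\mathcal E$ on $S'$, and $H^2(S',\Z)$ is identified with $H^2(S,\Z)$.

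By the characterization of $y$ in section \ref{prelim}, the relative anticanonical class of $Z\to S'$ is $y$. Therefore $\Delta=\gamma^2=6$. Bogomolov's theorem gives a class $w=(a',b')$ with $a'b'\geq3$, and the subsheaf $M$ defines an effective divisor $D$ of class $(y-w)/2$. This class is integral, so $a'$ and $b'$ are odd. Let $H$ be ample on $S'$ and set $\xi=(A,B)$. By theorem \ref{main} we have $A,B,\lambda>0$, and
\[
0<\omega^2\cdot H=4\lambda\,\xi\cdot H.
\]
Thus $H$, and with it $w$, lies in the positive quadrant. It follows that $\max(a',b')\geq3$. By \eqref{q1}, the inequality $Q_D(\omega)>0$ implies $(A-a'\lambda)(B-b'\lambda)>0$. Since
\[
0<\omega\cdot H\cdot D=(\xi-\lambda w)\cdot H,
\]
both factors are positive. Hence $\max(A,B)>3\lambda$.
\end{proof}

Together with theorem \ref{main}, this yields:

\begin{cor}
The classes of standard forms on $X_{(1,3)}$ which are K\"ahler for some complex structure are exactly those in $\mathcal K_{(1,3)}\cup\mathcal K_{(3,1)}$. Every class with
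\[
A\leq3\lambda,\qquad B\leq3\lambda,\qquad A+B>4\lambda
\]
contains a standard symplectic form, and no standard form in such a class is K\"ahler.
\end{cor}

\begin{ex}
To finish our example, take $t_1=t_2=3/4$ in proposition \ref{chord}. Formula \eqref{omega} gives a symplectic form on $X_{(1,3)}$ in the integral class $(3,3,1)$. It is deformation equivalent to the toric forms, but it admits no compatible integrable complex structure.
\end{ex}

\end{document}
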